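\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ch}{\mathrm{ch}}

\title[Polyhedral products with finite Postnikov decomposition]{A short proof of the characterisation of polyhedral products with finite generalised Postnikov decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

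\begin{document}

\begin{abstract}
Iriye, Kishimoto and Levi determined the polyhedral products $Z_K(X,A)$ whose universal cover has a generalised Postnikov tower of finite length and finite type, up to retracts. We give a short and elementary proof of their theorem. The main step shows that the loop space of a non-contractible simply-connected suspension cannot be split off such a tower. It uses commutators when the suspension is not a sphere, and the Chern character on complex projective space when it is.
\end{abstract}

\maketitle

\section{Introduction}

Given a pair of spaces $(X,A)$ and a simplicial complex $K$ on $m$ vertices, the polyhedral product $Z_K(X,A)$ consists of those points of $X^m$ whose coordinates outside $A$ are indexed by a simplex of $K$. The construction is due in this generality to Bahri, Bendersky, Cohen and Gitler \cite{BBCG}, and is surveyed in \cite{BBC}. A recurring problem is to read off a homotopical property of $Z_K(X,A)$ from $K$ and $(X,A)$. Asphericity is treated in \cite{D,K}, and rational ellipticity in \cite{HST}.

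Iriye, Kishimoto and Levi \cite{IKL} solved this problem for three finiteness conditions on Postnikov decompositions. The purpose of this paper is to give a simpler proof of their main theorem. We begin with the three conditions. Generalised Postnikov towers are recalled in Section \ref{Postnikov}, and a space is \emph{of finite type} if each of its integral homology groups is finitely generated.

\begin{definition}\label{classes}
Let $X$ be a connected space, with universal cover $\widetilde X$.
\begin{enumerate}
\item $X\in\PP$ if $X$ is a homotopy retract of a connected space whose universal cover has a generalised Postnikov tower of finite length and finite type.
\item $X\in\F$ if $\widetilde X$ is of finite type and almost all of its homotopy groups vanish.
\item $X\in\K$ if $\widetilde X$ is of finite type and almost all of its $k$-invariants vanish.
\end{enumerate}
\end{definition}

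\begin{Th}[{\cite[Theorem 1]{IKL}}]\label{main}
Let $\C$ be one of $\PP,\F,\K$. Let $K$ be a simplicial complex, $(X,A)$ an NDR-pair, and $F$ the homotopy fibre of $A\to X$. Then $Z_K(X,A)\in\C$ if and only if $X\in\C$ and one of the following holds:
\begin{enumerate}
\item $K$ is a simplex;
\item $K$ is not a simplex and $F$ is acyclic;
\item $K$ is a flag complex other than a simplex, and every component of $F$ is acyclic.
\end{enumerate}
\end{Th}

In \cite{IKL} the components of $F$ are also assumed to be of finite type, but we shall not need this. The $p$-local and rational variants proved there are not considered here.

The proof in \cite{IKL}, which is the only earlier one we know, has three main ingredients. The first is that $\PP$ is closed under taking connected homotopy fibres, which is shown by rebuilding towers stage by stage. The second is that $\PP$ contains no non-contractible simply-connected suspension. This is obtained by localising and applying the work of Moore and Smith \cite{MS} on multiplicative fibrations and that of F\'elix, Halperin, Lemaire and Thomas \cite{FHLT} on loop space homology and category. The third is an invariance theorem for $Z_K(CF,F)$, which allows the asphericity criterion of \cite{K} to be used.

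We dispense with the first ingredient by working with retracts after looping.

\begin{definition}
A pointed space $T$ is a \emph{loop retract} of $E$ if there is a map $f\colon T\to E$ such that $\Omega f$ has a left homotopy inverse. The inverse need not be a loop map.
\end{definition}

The second ingredient is then replaced by the following statement, which we prove directly.

\begin{Th}\label{suspension}
Let $Y$ be a connected space. If $\Sigma Y$ is a loop retract of a space in $\PP$, then $Y$ is acyclic.
\end{Th}

Unless $\Sigma Y$ is a sphere or contractible, $\Omega\Sigma Y$ has essential commutators of every length, and a finite tower does not allow this. If $\Sigma Y$ is a sphere $S^N$, with $N\ge3$ say, then a tower of length $l$ yields for every $k$ a map $\Sigma^{N-2}\CP^k\to S^N$ whose degree on the bottom cell is an odd multiple of $2^l$. The Chern character shows that this degree is divisible by $k$, which is absurd. Finally, the third ingredient is replaced by a single induction with covering spaces. Apart from basic homotopy theory, we quote only the Bott--Samelson theorem and the $K$-theory of $\CP^k$.

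Several of the steps have precedents. The bound on commutators goes back to Ganea \cite{G} (see also \cite{CSV}), and the failure of homotopy nilpotency for loops on Moore spaces is studied by Golasi\'nski \cite{Go}. Lemma \ref{extension} is a relative, unstable form of the ghost lemma \cite{C}. Lemma \ref{degree} is a crude form of the known estimates for stable James numbers \cite{O}, and $K$-theory is used in a similar spirit in \cite{NS}. Finite towers can also be kept away from spheres by means of Miller's theorem, as in \cite{CSV,S}; we have not seen the argument of Proposition \ref{sphere} elsewhere. The reduction to $Z_K(CF,F)$ and to its minimal non-faces follows \cite{HST,IKL}, and is stated for loop spaces in \cite[Section 3]{E2}. The induction in Proposition \ref{aspherical} uses the link and deletion decomposition as in \cite{PT}, and the join that appears in it is that of a result of Theriault recalled in \cite[Lemma 2.12]{E1}.

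Section \ref{Postnikov} contains the proof of Theorem \ref{suspension}. Section \ref{Polyhedral} collects what we need about polyhedral products in general, and Section \ref{Cone} decides when $Z_K(CF,F)$ is aspherical. Theorem \ref{main} is deduced in Section \ref{Main}. All spaces are pointed and are taken up to weak equivalence, so we replace them by CW-complexes when convenient.

\section{The class $\PP$ and its loop retracts}\label{Postnikov}

A \emph{GEM} is a product, possibly infinite, of Eilenberg--MacLane spaces. A \emph{generalised Postnikov tower of length $l$} for a space $E$ is a sequence
\[E\simeq E_l\to E_{l-1}\to\cdots\to E_0\simeq *\]
in which $E_n$ is the homotopy fibre of a map $k_n\colon E_{n-1}\to B_n$ to a simply-connected GEM. The tower is \emph{of finite type} if every $B_n$ is. In that case $\pi_i(E)$ is finitely generated for all $i\ge2$.

\begin{lemma}\label{closure}
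We have $\F\subset\K\subset\PP$, and each of these classes is closed under finite products and homotopy retracts.
\end{lemma}

\begin{proof}
The first inclusion is clear. If the $k$-invariants of $\widetilde X$ vanish beyond some stage, then $\widetilde X$ is the product of a Postnikov section and a GEM. The GEM can be added to the tower of the section in one step with trivial classifying map, so $\K\subset\PP$. For the rest, note that passing to the universal cover preserves products and retracts, that towers can be multiplied stagewise, and that homotopy groups and $k$-invariants are natural.
\end{proof}

Homotopy retracts are loop retracts, and a loop retract of a loop retract is a loop retract. Also, a simply-connected loop retract $T$ of a connected space $Z$ is a loop retract of $\widetilde Z$: lift $T\to Z$ to $\widetilde Z$, and use $\Omega\widetilde Z\to\Omega Z\to\Omega T$ as the left inverse. So Theorem \ref{suspension} is really a statement about loop retracts of spaces that have a tower.

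\subsection{Commutators}

\begin{lemma}\label{nilpotent}
If $E$ has a generalised Postnikov tower of length $l$, then for every CW-complex $V$ the group $[V,\Omega E]$ is nilpotent of class at most $l$.
\end{lemma}

\begin{proof}
Applying $\mathrm{Map}_*(V,-)$ to $E_n\to E_{n-1}\to B_n$ gives a homotopy fibration, and hence an exact sequence
\[[V,\Omega^2B_n]\to[V,\Omega E_n]\to[V,\Omega E_{n-1}].\]
The first arrow is the connecting map from $\pi_2$ of the base to $\pi_1$ of the fibre, so its image is central. The claim follows by induction on $n$.
\end{proof}

\begin{lemma}\label{commutator}
Let $Y$ be a connected space with $\dim\widetilde H_*(Y;\Z/p)\ge2$ for some prime $p$, and let $G=\Omega\Sigma Y$. Then for every $l$ the map
\[G^{l+1}\to G,\qquad (g_1,\ldots,g_{l+1})\mapsto[g_1,[g_2,\ldots,[g_l,g_{l+1}]\ldots]]\]
is essential.
\end{lemma}

\begin{proof}
We use homology with coefficients in $\Z/p$. By the Bott--Samelson theorem \cite{BS}, $H_*(G)$ is the tensor algebra on $\widetilde H_*(Y)$, with the coproduct $\Delta$ determined by that of $Y$. If $x,y\in\widetilde H_*(G)$ are primitive, then expanding $ghg^{-1}h^{-1}$ shows that the commutator map $G^2\to G$ sends $x\otimes y$ to
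\[[x,y]=xy-(-1)^{|x||y|}yx,\]
which is again primitive.

Let $u,v$ be the first two elements of a homogeneous basis of $\widetilde H_*(Y)$ ordered by degree. Then $u$ is primitive, and
\[\Delta v=v\otimes1+1\otimes v+\lambda\,u\otimes u\]
for some $\lambda\in\Z/p$. Cocommutativity gives $\lambda=(-1)^{|u|}\lambda$, so $\lambda\,u\otimes u$ commutes with $u\otimes1$ and $1\otimes u$. Hence $[u,v]$ is primitive. The map in the statement therefore sends $u^{\otimes l}\otimes[u,v]$ to $[u,[u,\ldots,[u,v]\ldots]]$. This is non-zero, since the word $u^{l+1}v$ occurs in it with coefficient $1$.
\end{proof}

\subsection{Spheres}

\begin{lemma}\label{extension}
Let $\phi$ be a self-map of a CW-pair $(W,W_0)$ that induces zero on $H^*(W,W_0;\pi)$ for every abelian group $\pi$. If $E$ has a generalised Postnikov tower of length $l$, then for every $g\colon W_0\to E$ the map $g\circ\phi^l\colon W_0\to E$ extends over $W$.
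\end{lemma}

\begin{proof}
We induct on $l$, the case $l=0$ being trivial. By induction, the projection of $g\circ\phi^{l-1}$ to $E_{l-1}$ extends to a map $h\colon W\to E_{l-1}$. Since $E=E_l$ is the homotopy fibre of $k_l$, the map $g\circ\phi^{l-1}$ provides a null homotopy of $k_l\circ h$ on $W_0$, and so a class
\[o\in[W\cup CW_0,B_l]=\prod_jH^j(W,W_0;\pi_j(B_l)).\]
If $o=0$, then the null homotopy extends over $W$, and hence so does $g\circ\phi^{l-1}$. Now replace $h$ and $g\circ\phi^{l-1}$ by $h\circ\phi$ and $g\circ\phi^l$. This replaces $o$ by $\phi^*o=0$.
\end{proof}

\begin{lemma}\label{degree}
If a map $\Sigma^{N-2}\CP^k\to S^N$ has degree $d$ on the bottom cell, then $k$ divides $d$.
\end{lemma}

\begin{proof}
Recall \cite{At} that $\widetilde K^0(\CP^k)$ is free abelian on $\xi,\ldots,\xi^k$, where $\ch\,\xi=e^t-1$ for a generator $t$ of $H^2(\CP^k;\Z)$. The Chern character commutes with suspension, so a generator of $\widetilde K^{N-2}(S^N)\cong\widetilde K^0(S^2)$ pulls back to an element of $\widetilde K^0(\CP^k)$ whose Chern character is $\pm dt$. Now
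\[dt=d\log(1+\ch\,\xi)=\sum_{i=1}^k(-1)^{i-1}\frac di\,\ch(\xi^i),\]
and the classes $\ch(\xi^i)$ are linearly independent over $\QQ$. Thus $d/k$ is an integer.
\end{proof}

\begin{proposition}\label{sphere}
For $N\ge2$, the sphere $S^N$ is not a loop retract of any space with a generalised Postnikov tower of finite length.
\end{proposition}

\begin{proof}
The Hopf fibration gives $\Omega S^2\simeq\Omega S^3\times S^1$ and makes $S^3$ a loop retract of $S^2$, so we may assume $N\ge3$. Suppose that $E$ has a tower of length $l$, and that $f\colon S^N\to E$ and $r\colon\Omega E\to\Omega S^N$ satisfy $r\circ\Omega f\simeq1$. Put
\[k=2^{l+1},\qquad a=2\prod_{i=2}^k(2^{i-1}-1),\qquad P=\Sigma^{N-2}\CP^k\supset\Sigma^{N-2}\CP^1=S^N.\]
Thus $a$ is twice an odd number, and is divisible by $2^i-2$ for $2\le i\le k$.

For $n\ge1$, let $\psi_n\colon P\to P$ be the $(N-2)$-fold suspension of the map $[z_0:\cdots:z_k]\mapsto[z_0^n:\cdots:z_k^n]$. It is cellular, and has degree $n^i$ on the cell of dimension $N-2+2i$. Use a suspension coordinate to form
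\[\theta=\psi_2-2\cdot\mathrm{id}\colon P\to P.\]
Let $W$ be the mapping cone of $\theta$, and let $W_0\subset W$ be the mapping cone of its restriction $S^N\to S^N$. This restriction has degree zero, so there is a retraction $\rho\colon W_0\to S^N$.

The map $\psi_a$ commutes strictly with $\psi_2$ and leaves the suspension coordinates unchanged. So it commutes strictly with $\theta$, and induces a self-map $\phi$ of $(W,W_0)$. The cellular chain complex of this pair is the direct sum of the complexes
\[\Z\xrightarrow{\;2^i-2\;}\Z\qquad(2\le i\le k),\]
and $\phi$ acts on the $i$-th of these as multiplication by $a^i$. Since $2^i-2$ divides $a^i$, this chain map is null homotopic. Hence Lemma \ref{extension} applies, and $f\circ\rho\circ\phi^l$ extends over $W$.

Restricting the extension to $P\subset W$, we obtain a map $P\to E$ that represents $a^lf$ on $S^N$. The composite of its adjoint $\Sigma^{N-3}\CP^k\to\Omega E$ with $r$ is adjoint to a map $P\to S^N$ of degree $a^l$ on the bottom cell. By Lemma \ref{degree}, $2^{l+1}$ divides $a^l$, which is a contradiction.
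\end{proof}

\begin{proof}[Proof of Theorem \ref{suspension}]
Since $\Sigma Y$ is simply-connected, it is a loop retract of a space $E$ with a generalised Postnikov tower of finite type and of some finite length $l$. Its homotopy groups embed in those of $E$, so they are finitely generated, and therefore $Y$ is of finite type.

For every $V$, the group $[V,\Omega\Sigma Y]$ is a subgroup of $[V,\Omega E]$, so it is nilpotent of class at most $l$ by Lemma \ref{nilpotent}. Taking $V=(\Omega\Sigma Y)^{l+1}$, we see from Lemma \ref{commutator} that $\dim\widetilde H_*(Y;\Z/p)\le1$ for all primes $p$. A non-trivial finite cyclic summand of $\widetilde H_*(Y;\Z)$ would contribute $2$ to this dimension for some $p$, so $\widetilde H_*(Y;\Z)$ is either $0$ or $\Z$. In the second case $\Sigma Y\simeq S^N$ for some $N\ge2$, contrary to Proposition \ref{sphere}.
\end{proof}

\section{Recollections on polyhedral products}\label{Polyhedral}

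Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$, so that $\{i\}\in K$ for every $i$. Let $(X,A)$ be an NDR-pair with base point in $A$. Then
\[Z_K(X,A)=\bigcup_{\sigma\in K}D(\sigma),\qquad D(\sigma)=\{x\in X^m\mid x_i\in A\text{ for all }i\notin\sigma\}.\]
A homotopy equivalence of pairs, applied in each coordinate, gives a homotopy equivalence of polyhedral products.

For $I\subset[m]$, let $K_I=\{\sigma\in K\mid\sigma\subset I\}$. Fixing the coordinates outside $I$ at any points of $A$ embeds $Z_{K_I}(X,A)$ in $Z_K(X,A)$, and the projection to $X^I$ is a retraction. In particular, $X$ is a retract of $Z_K(X,A)$ in each coordinate.

A subset $M\subset[m]$ is a \emph{minimal non-face} if $K_M$ is the boundary of the simplex on $M$. Then $|M|\ge2$, and $Z_{K_M}(CF,F)$ is the $|M|$-fold join $F^{*|M|}$, where $CF$ is the cone on $F$. The complex $K$ is a simplex exactly when it has no minimal non-face, and is \emph{flag} exactly when each minimal non-face has two elements.

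The next lemma is well known \cite{DS,HST}. We include its proof, as $F$ need not be connected.

\begin{lemma}\label{fibration}
Let $X$ be connected, and let $F$ be the homotopy fibre of $A\to X$. There is a homotopy fibration
\[Z_K(CF,F)\to Z_K(X,A)\xrightarrow{q}X^m\]
such that $\Omega q$ has a right homotopy inverse. In particular, its connecting homomorphisms vanish, and $Z_K(CF,F)$ is a loop retract of $Z_K(X,A)$.
\end{lemma}

\begin{proof}
Let $q$ be the inclusion and $PX\to X$ the path fibration, so that $F$ is the preimage of $A$ in $PX$. The homotopy fibre of $q$ is the preimage of $Z_K(X,A)$ in $(PX)^m$, which is precisely $Z_K(PX,F)$. Since $(PX,F)$ is an NDR-pair and $PX$ is contractible, this pair is homotopy equivalent to $(CF,F)$.

Looping the $m$ coordinate inclusions $X\to Z_K(X,A)$ and multiplying the results gives a right homotopy inverse of $\Omega q$. Multiplying this with the looped fibre inclusion gives a homotopy equivalence $\Omega Z_K(CF,F)\times\Omega X^m\to\Omega Z_K(X,A)$, and the last claim follows.
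\end{proof}

\section{Asphericity of $Z_K(CF,F)$}\label{Cone}

In this section $F$ is any non-empty CW-complex. A space is \emph{aspherical} if it is connected and its universal cover is contractible. The suspension of an acyclic space is simply-connected and acyclic, hence contractible. It follows that the suspension of a disjoint union of acyclic spaces is homotopy equivalent to a wedge of circles, where we allow the empty wedge.

\begin{proposition}\label{aspherical}
Suppose either that $F$ is acyclic, or that $K$ is flag and every component of $F$ is acyclic. Then $Z_K(CF,F)$ is aspherical.
\end{proposition}

\begin{proof}
Write $Z_I=Z_{K_I}(CF,F)$, with $Z_\emptyset$ a point. The hypothesis passes to each $K_I$, so by induction on $m$ we may assume that $Z_I$ is aspherical for all $I\subset[m-1]$. Sorting the simplices of $K$ by whether they contain $m$ gives
\[Z_{[m]}=(Z_{[m-1]}\times F)\cup(B\times CF),\]
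where $B\subset Z_{[m-1]}$ is the union of the $D(\sigma)$ over all $\sigma\subset[m-1]$ with $\sigma\cup\{m\}\in K$. Let $U$ be the universal cover of $Z_{[m-1]}$, and let $T\subset U$ be the preimage of $B$, which is non-empty. Since $U$ is contractible, $Z_{[m]}$ has the covering space
\[(U\times F)\cup(T\times CF)\simeq T*F\simeq T\wedge\Sigma F.\]
It suffices to show that this is a wedge of circles up to homotopy. If $F$ is acyclic, it is contractible. In the other case it is a wedge of copies of $\Sigma T$, so we need only check that every component of $T$ is acyclic.

Let $I$ be the set of vertices adjacent to $m$, and let $J=[m-1]\setminus I$. Since $K$ is flag, $B=Z_I\times F^J$. Take a component $F'$ of $F^J$ and a base point in $F^I\times F'$, and consider the homomorphism
\[\pi_1(Z_I)\times\pi_1(F')\to\pi_1(Z_{[m-1]}).\]
It is injective on the first factor, because $Z_I$ is a retract of $Z_{[m-1]}$. It is trivial on the second, because $\pi_1(F')$ is generated by loops that move a single coordinate $j$, and such a loop contracts in $D(\{j\})$. Its kernel is therefore $\pi_1(F')$, and every component of $T$ lying over $Z_I\times F'$ is a copy of $\widetilde Z_I\times F'$. This is acyclic, since $\widetilde Z_I$ is contractible and $F'$ is a finite product of acyclic spaces.
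\end{proof}

\begin{theorem}\label{cone}
The following are equivalent:
\begin{enumerate}
\item[(a)] $Z_K(CF,F)$ is a loop retract of a space in $\PP$;
\item[(b)] $K$ and $F$ satisfy one of the conditions {\rm(1)--(3)} of Theorem \ref{main};
\item[(c)] $Z_K(CF,F)$ is aspherical.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K$ is a simplex, then $Z_K(CF,F)$ is contractible. So (b) implies (c) by Proposition \ref{aspherical}. Aspherical spaces lie in $\PP$, so (c) implies (a).

Assume (a), and suppose that $K$ is not a simplex. Let $M$ be any minimal non-face, and put $n=|M|\ge2$. For every retract $F_0$ of $F$, the join $F_0^{*n}$ is a retract of $F^{*n}$ and hence of $Z_K(CF,F)$. It is therefore a loop retract of a space in $\PP$.

First let $F_0$ be a component of $F$. Then $F_0^{*n}$ is homotopy equivalent to the suspension of the connected space $\Sigma^{n-2}F_0^{\wedge n}$, which is acyclic by Theorem \ref{suspension}. By the K\"unneth formula, the reduced homology of $F_0$ vanishes over every field, so $F_0$ is acyclic. Thus (2) holds if $F$ is connected.

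If $F$ is not connected, we may also take $F_0=S^0$, for which $F_0^{*n}=S^{n-1}$. Theorem \ref{suspension} then forces $n=2$. As $M$ was arbitrary, $K$ is flag, and (3) holds.
\end{proof}

\section{Proof of the main theorem}\label{Main}

\begin{proof}[Proof of Theorem \ref{main}]
Write $Z=Z_K(X,A)$, and suppose first that $Z\in\C$. Since $X$ is a retract of $Z$, Lemma \ref{closure} gives $X\in\C$ and $Z\in\PP$. By Lemma \ref{fibration}, $Z_K(CF,F)$ is a loop retract of $Z$. Hence one of (1)--(3) holds by Theorem \ref{cone}.

Conversely, suppose that $X\in\C$ and that one of (1)--(3) holds. Then $X^m\in\C$ by Lemma \ref{closure}. By Theorem \ref{cone} and Lemma \ref{fibration}, the map $q\colon Z\to X^m$ has aspherical homotopy fibre and trivial connecting homomorphisms. So $Z$ is connected, and $q$ is an isomorphism on $\pi_i$ for all $i\ge2$. Thus
\[\widetilde Z\simeq\widetilde X^m,\]
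which proves that $Z\in\C$ when $\C$ is $\F$ or $\K$.

For $\C=\PP$, choose a homotopy retraction $X'\to X^m$ such that $X'$ is connected and its universal cover has a generalised Postnikov tower of finite length and finite type. Let $q'\colon Z'\to X'$ be the homotopy pullback of $q$. Then $Z$ is a homotopy retract of $Z'$. The map $q'$ has the same homotopy fibre as $q$, and its connecting homomorphisms factor through those of $q$. As before, $Z'$ is connected and has the same universal cover as $X'$ up to homotopy. Hence $Z\in\PP$.
\end{proof}

\begin{remark}
Definition \ref{classes} agrees with the formal definition of $\PP$ in \cite{IKL}. The abstract of that paper asks only that the universal cover be a homotopy retract of a space with a finite tower. Our proof covers this reading as well, since Theorem \ref{suspension} uses nothing more about $\PP$. The last paragraph above is then unnecessary.
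\end{remark}

\end{document}
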